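\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\overline{w}}
\newcommand{\pG}{\overline{\Gamma}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Man}{\mathrm{Man}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\EX}{\mathbb{E}}

\title{Optimal Randomized Query Policies for\\ Minimum Spanning Trees with Untrusted Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum spanning tree problem under explorable uncertainty, each edge weight is known only up to an interval until it is queried. Erlebach, de Lima, Megow and Schl\"oter added untrusted predictions to this model. They showed that, for deterministic algorithms and unit query costs, the best consistency at integral robustness $\gamma\ge2$ is $1+1/\gamma$. We determine the tradeoff for randomized algorithms and arbitrary query costs: for every real $\gamma\ge 2$, the best consistency is exactly $1+\frac{1}{4(\gamma-1)}$. In particular, there is a $1.25$-consistent and $2$-robust algorithm. The algorithm runs in polynomial time and works for every matroid. The improvement by a factor of four is asymptotically optimal for unit costs as well. Our main tools are a witness graph whose edges can be verified locally from either endpoint, and a recovery procedure whose charges do not depend on when a wrong prediction is noticed.
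\end{abstract}

\section{Introduction}

Input data is often known only roughly, although any single value can be measured at a price. In the model of \emph{explorable uncertainty}~\cite{Kahan91}, each value comes with an interval that contains it, and a \emph{query} reveals the value. An algorithm queries adaptively until it can certify a solution. Its cost is compared with that of the cheapest certifying query set for the same values.

The minimum spanning tree (MST) problem is the central example. Its deterministic competitive ratio is exactly~$2$~\cite{EHKMR08}, and two ways around this bound are known. The first is randomization. Megow, Mei\ss ner and Skutella~\cite{MMS17} obtained the ratio $1+1/\sqrt2\approx1.707$, and no randomized algorithm beats $3/2$. The second is to use predictions. Erlebach, de Lima, Megow and Schl\"oter~\cite{ELMS20,ELMS22} gave the algorithm a predicted value for each weight, with no promise of accuracy. They asked how small the ratio can be for correct predictions (the \emph{consistency}) if it must never exceed $\gamma$ (the \emph{robustness}). For deterministic algorithms, unit query costs and integral $\gamma\ge2$, their answer is $1+1/\gamma$.

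This leaves open what predictions are worth to an algorithm that may also toss coins. Two difficulties stand in the way. First, the randomized competitive ratio is unknown even without predictions. Second, one wrong prediction can change the tree, and with it the sets of edges that compete with each other. Different outcomes of the coins notice such a change at different times, so a distribution that is tuned to the predicted instance can be badly placed afterwards.

\paragraph{Main results}
We determine the randomized tradeoff for the whole range $\gamma\ge2$. For every real $\gamma\geq2$, we give a $\gamma$-robust algorithm with consistency
\[
1+\frac{1}{4(\gamma-1)},
\]
and we show that no $\gamma$-robust algorithm does better. The algorithm allows arbitrary query costs, runs in polynomial time, and finds a minimum-weight basis in any matroid. Table~\ref{tab:results} compares the bounds. With arbitrary costs, the excess over the optimum is at most a quarter of what any deterministic algorithm can guarantee. With unit costs, the excess is halved at $\gamma=2$, and it is divided by a factor that tends to four as $\gamma$ grows. We prove that this factor cannot be improved for unit costs either.

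\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
Algorithms & Costs & Consistency & $\gamma=2$ & Source\\
\midrule
deterministic & unit & $=1+\frac1\gamma$ & $1.5$ & \cite{ELMS20,ELMS22}, $\gamma$ integral\\[3pt]
deterministic & arbitrary & $\ge1+\frac1{\gamma-1}$ & $\geq2$ & Theorem~\ref{thm:lower}\\[3pt]
randomized & arbitrary & $=1+\frac1{4(\gamma-1)}$ & $1.25$ & Theorems~\ref{thm:lower} and~\ref{thm:main}\\[3pt]
randomized & unit & $\ge1+\frac1{4\gamma-2}$ & $\geq7/6$ & Theorem~\ref{thm:lower}, $2\gamma$ integral\\
\bottomrule
\end{tabular}
\caption{The best consistency of a $\gamma$-robust algorithm, for $\gamma\ge2$.}
\label{tab:results}
\end{table}

The algorithm does not need numerically exact predictions. As long as the errors leave a certain witness graph unchanged, its cost degrades linearly in the mandatory query distance of~\cite{ELMS20}. We do not settle the range $\gamma<2$, which contains the open question about the ratio without predictions.

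The proofs of the lower bounds and of the structural results are in the appendix.

\paragraph{Further related work}
The deterministic ratio of~$2$ extends to matroids~\cite{EHK16}, and both it and the ratio $1+1/\sqrt2$ extend to arbitrary query costs~\cite{MMS17}. The randomized ratio $3/2$ is attained on cactus graphs~\cite{MC24}. For unit costs, it is also attained when each block has at most two uncertain non-tree edges~\cite{GN26}. An optimal query set for known weights can be found through a bipartite vertex cover problem~\cite{EH14,DHMS26}. Diwan et al.~\cite{DHMS26} also give learning-augmented algorithms for matroids with more general uncertainty areas. Sorting and hypergraph orientation with predictions are treated in~\cite{ELMS20,ELMS23}. In~\cite{ELMS20,ELMS22}, randomization serves only to interpolate between integral values of~$\gamma$.

Consistency and robustness go back to~\cite{LV18,PSK18}. Optimal randomized tradeoffs are known for ski rental~\cite{PSK18,WZ20} and for online bipartite vertex cover~\cite{LRL26}. The algorithm of~\cite{MMS17} treats the MST problem as a variant of online bipartite vertex cover, with a fixed side arriving online. Our algorithm chooses the arriving side at random.

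\section{Definitions and lower bounds}\label{sec:defs}

\paragraph{Problem definitions}
We are given a matroid $M$ on a ground set $E$ through an independence oracle. The MST problem is the case of a graphic matroid. For a basis $B$ and $f\notin B$, let $C(B,f)$ be the unique circuit in $B+f$. For $e\in B$ we have $e\in C(B,f)$ if and only if $f\notin\spn(B-e)$. See~\cite{Oxley} for basic facts on matroids.

Each element $x$ has a query cost $c_x>0$ and an uncertainty interval $I_x$. As usual~\cite{EHKMR08,ELMS20}, $I_x$ is either an open interval $(L_x,U_x)$ or \emph{trivial}, that is, a single point $L_x=U_x$. A \emph{realization} is a vector $w$ with $w_x\in I_x$ for all $x$. The algorithm knows a predicted realization $\w$, and a query to $x$ reveals the true weight $w_x$. We write $c(X)=\sum_{x\in X}c_x$.

A set $Q$ of non-trivial elements is \emph{feasible} for $w$ if some basis has minimum weight in every realization that agrees with $w$ on $Q$. The algorithm must query a feasible set. An element is \emph{mandatory} if it lies in every feasible set, and $\Man(w)$ is the set of mandatory elements.

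\paragraph{Competitive analysis}
Let $\opt(w)$ be the least cost of a feasible set, and let $\ALG$ be the set queried by the algorithm. The realization is fixed before any coin is tossed. An algorithm is \emph{$\gamma$-robust} if always $\EX[c(\ALG)]\le\gamma\cdot\opt(w)$. It is \emph{$\alpha$-consistent} if $\EX[c(\ALG)]\le\alpha\cdot\opt(w)$ whenever $w=\w$. As an error measure we use the mandatory query distance of~\cite{ELMS20}, weighted by the costs: $k_M=c(\Man(w)\,\triangle\,\Man(\w))$.

\begin{theorem}\label{thm:lower}
Let $\gamma\ge2$. The following bounds hold for the MST problem.
\begin{enumerate}
\item[(a)] With arbitrary costs, every $\gamma$-robust randomized algorithm has consistency at least $1+\frac1{4(\gamma-1)}$. Every $\gamma$-robust deterministic algorithm has consistency at least $1+\frac1{\gamma-1}$.
\item[(b)] With unit costs and integral $2\gamma$, every $\gamma$-robust randomized algorithm has consistency at least $1+\frac1{4\gamma-2}$.
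\end{enumerate}
\end{theorem}

\section{Overview of techniques}\label{sec:overview}

Our main result matches Theorem~\ref{thm:lower}(a).

\begin{theorem}\label{thm:main}
For every real $\gamma\ge2$, there is a polynomial-time randomized algorithm for the minimum-weight basis problem under uncertainty, with arbitrary query costs, that is $\gamma$-robust and $\bigl(1+\frac{1}{4(\gamma-1)}\bigr)$-consistent.
\end{theorem}

From now on, let $\beta=\gamma-1\ge1$, and let $P$ be a cheapest feasible set for $\w$. The \emph{waste} with respect to a feasible set $F$ is $c(\ALG\setminus F)$. We will bound the expected waste by $\beta\,c(F)$ for every feasible $F$, and by $c(P)/(4\beta)$ for $F=P$ and $w=\w$.

Suppose that an algorithm without predictions always has expected waste at most $\rho\,c(F)$, where $\rho\le\beta$. If we run it after multiplying the costs outside $P$ by $\beta/\rho$, it becomes $\gamma$-robust and $(1+\rho^2/\beta)$-consistent. The analysis in~\cite{MMS17} gives $\rho=1/\sqrt2$, so this yields $1+1/(2\beta)$, which is again $1.5$ at $\gamma=2$. To obtain Theorem~\ref{thm:main} in this way one would need $\rho=1/2$, and hence a $3/2$-competitive algorithm for the open problem. We take a different route.

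\paragraph{The general framework}
We attach to each realization $w$ a bipartite \emph{witness graph} $\Gamma(w)$ on the elements, with a linear order on each side. Up to mandatory queries, the task is to query a vertex cover of $\Gamma(w)$. The graph is unknown, but it can be explored locally. Whether $xy$ is an edge is known once the neighbors of $y$ that precede $x$ have been queried. It is also known once the neighbors of $x$ that precede $y$ have been queried.

The first phase works in rounds. In each round we compute a fractional vertex cover of the remaining predicted graph. We also split the cost of each vertex among its edges, which determines who pays for a wasted query. We then choose one side at random and query a random level set of that side, in order. By locality, every edge that pays for one of these queries is already known to be a true edge.

The second phase starts if the true graph is found to differ from the predicted one. At that point, one outcome of the coins may have used a predicted edge $xy$ to pay for $x$, while another was about to use it to pay for $y$. The two outcomes cannot see each other's progress, and the lower bound leaves no slack. We therefore make a few more random queries. Their probabilities are chosen so that each true edge receives the same charge whether or not it was reached before the error. The charges can then be averaged over the choice of the side. A local-ratio procedure~\cite{BE85} finishes the instance.

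Following a predicted vertex cover in a suitable order, and querying the partners of its vertices after an error, is an idea from~\cite{ELMS20} (recovery strategy A). The first step of our second phase is a fractional version of it. The other ingredients above are what allow the cover to be random.

\paragraph{Error-sensitive guarantees}
The algorithm reacts only to errors that change the witness graph. The normal form in the next statement is reached by mandatory queries alone (Lemma~\ref{lem:normal}).

\begin{theorem}\label{thm:error}
On every instance in normal form with $\Gamma(w)=\Gamma(\w)$, the algorithm of Theorem~\ref{thm:main} has expected cost at most $\bigl(1+\frac1{4(\gamma-1)}\bigr)\bigl(\opt(w)+k_M\bigr)$.
\end{theorem}

\section{The witness graph}\label{sec:graph}

\subsection{Preliminaries}

We start with the preprocessing by lower and upper limit trees from~\cite{MMS17}. An instance is in \emph{normal form} if all its intervals are open and it has a basis $B$ such that
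\begin{equation}\label{eq:normal}
L_e\le L_f\quad\text{and}\quad U_e\le U_f\qquad\text{for all } f\notin B \text{ and } e\in C(B,f).
\end{equation}

\begin{lemma}\label{lem:normal}
An instance can be brought into normal form in polynomial time by querying a set $Q_0$ of mandatory elements and then deleting or contracting all elements of known weight. The feasible sets of the original instance are the sets $Q_0\cup F$, where $F$ is feasible for the new instance.
\end{lemma}

So we may assume normal form, with $\w$ restricted to the remaining elements. We call the elements of $B$ \emph{rows} and the other elements \emph{columns}. These are the two \emph{sides}. We order the rows by non-increasing upper limit and the columns by non-decreasing lower limit, fixing ties arbitrarily. Both orders are written $\prec$.

Let $Q$ be the set of elements queried so far. For a column $f\notin Q$ and a row $e\notin Q$, put
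\[
Y_f=(B\setminus Q)\cup\{y\in Q: w_y\le L_f\},\qquad
Z_e=((B\setminus Q)-e)\cup\{y\in Q: w_y< U_e\}.
\]
The column $f$ is \emph{forced} if $f\notin\spn(Y_f)$, and the row $e$ is \emph{forced} if $e\in\spn(Z_e)$. The set $Q$ is \emph{closed} if no element is forced. The empty set is closed.

\begin{lemma}\label{lem:forced}
The first forced column and the first forced row, if they exist, are mandatory.
\end{lemma}

To \emph{buy} an element means to query it, unless this has been done, and then to query first forced elements until $Q$ is closed again. Only the bought element itself can be wasted.

\subsection{Identifying witness sets}

For weights $v\colon E\to\mathbb R\cup\{\pm\infty\}$, the \emph{greedy basis} is obtained by scanning $E$ by increasing weight, with ties broken by a fixed order. For a row $e$ and a column $f$, let $v^{ef}$ arise from $v$ by giving weight $-\infty$ to all rows $\succeq e$ and weight $+\infty$ to all columns $\succeq f$. Let $B_{ef}(v)$ be the greedy basis for $v^{ef}$. In all our uses no row has weight $+\infty$ and no column has weight $-\infty$. Then $B_{ef}(v)$ contains every row of weight $-\infty$ and no column of weight $+\infty$.

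\begin{definition}[witness graph]
The graph $\Gamma(v)$ has an edge between the row $e$ and the column $f$ if and only if $L_f<U_e$ and $e\in C(B_{ef}(v),f)$.
\end{definition}

If $B$ is the unique minimum basis for $w$, then $B_{ef}(w)=B$ for all $e,f$, and $\Gamma(w)$ is the vertex cover instance of~\cite{EH14,ELMS20}. In particular, Theorem~\ref{thm:error} applies when $B$ is the unique minimum basis for both $w$ and $\w$.

In general, $\Gamma(w)$ depends on $w$. Take a path $e_1,e_2$ and two edges $f_1,f_2$ that join its ends, with intervals $(0,6)$, $(0,4)$, $(1,7)$ and $(3,7)$. If $w_{e_1}<w_{f_1}$, the witness graph is complete bipartite. If $w_{e_1}=5$ and $w_{f_1}=2$, the edge $e_2f_2$ disappears, and $\{e_1,f_1\}$ is feasible.

The algorithm cannot compute $\Gamma(w)$. It can compute $\Gamma(w^Q)$, where $w^Q$ agrees with $w$ on $Q$, is $-\infty$ on the unqueried rows, and is $+\infty$ on the unqueried columns. The next theorem contains all the matroid theory that the algorithm needs.

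\begin{theorem}\label{thm:graph}
Let $w$ be a realization of an instance in normal form.
\begin{enumerate}
\item[(a)] A set is feasible if and only if it is a closed vertex cover of $\Gamma(w)$. Equivalently, it is a vertex cover of $\Gamma(w)$ that contains $\Man(w)$.
\item[(b)] Let $Q$ be closed and let $x,y$ lie on opposite sides. If $Q$ contains all neighbors of $y$ in $\Gamma(w)$ that precede $x$, then $\Gamma(w)$ and $\Gamma(w^Q)$ agree on the pair $xy$.
\item[(c)] The same conclusion holds if $Q$ is closed and covers all edges $x'y'$ of $\Gamma(w)$ with $x'\prec x$ and $y'\prec y$.
\end{enumerate}
\end{theorem}

By (a), an element $x$ is mandatory exactly if $E-x$ is not closed. Hence $P$ can be computed as a minimum-weight vertex cover of the bipartite graph $\pG=\Gamma(\w)$ that contains $\Man(\w)$.

\subsection{Detecting errors}

A pair of elements on opposite sides is \emph{exposed} if its elements can be named $x,y$ so that $Q$ contains all neighbors of $y$ in $\pG$ that precede $x$. A closed set $Q$ is \emph{regular} if $\Gamma(w^Q)$ and $\pG$ agree on all exposed pairs. The algorithm can test this.

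\begin{lemma}\label{lem:regular}
A closed set is regular if and only if $\Gamma(w)$ and $\pG$ agree on all exposed pairs. The empty set is regular.
\end{lemma}

\begin{proof}
Fix $y$. Go through the elements $x$ of the other side in order, as long as $Q$ contains all $\pG$-neighbors of $y$ that precede $x$. Theorem~\ref{thm:graph}(b) applies to all these pairs $xy$, up to and including the first one on which $\Gamma(w)$ and $\pG$ differ. On these pairs $\Gamma(w^Q)$ thus agrees with $\Gamma(w)$, which proves the first claim. For the second, apply Theorem~\ref{thm:graph}(b) to $\w$ and note that $w^\emptyset=\w^{\emptyset}$.
\end{proof}

Let $H_Q$ be the graph $\pG-Q$ without its isolated vertices. Suppose that $Q$ is regular and that an unqueried element is not in $H_Q$. Then all pairs containing it are exposed, so all its neighbors in $\Gamma(w)$ are queried. Thus, for regular $Q$,
\begin{equation}\label{eq:inside}
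\text{every edge of $\Gamma(w)$ not covered by $Q$ has both ends in $H_Q$.}
\end{equation}

\section{The algorithm}\label{sec:alg}

\subsection{Planning on the predicted graph}

A \emph{plan} for $H=H_Q$ consists of a number $s_x\in(0,1)$ for each vertex, a set of \emph{plan edges} of $H$, and two positive \emph{shares} $c_{xy}$ and $c_{yx}$ for each plan edge $xy$. The share $c_{xy}$ is the part of $c_x$ that is assigned to this edge. For all other pairs we put $c_{xy}=0$. We require the following.
\begin{enumerate}
\item[(P1)] $\sum_y c_{xy}=c_x$ for every vertex $x$ of $H$.
\item[(P2)] $s_x+s_y\ge1$ for every edge $xy$ of $H$, with equality for plan edges.
\item[(P3)] $s_xc_{xy}\le\beta c_{yx}$ for every plan edge, in both directions. If $x\notin P$, then $y\in P$ and $s_xc_{xy}\le c_{yx}/(4\beta)$.
\end{enumerate}

\begin{lemma}\label{lem:plan}
A plan exists and can be computed in polynomial time.
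\end{lemma}

\begin{proof}
Put $\hat c_x=c_x$ for $x\in P$ and $\hat c_x=2\beta c_x$ for $x\notin P$. We use the standard density decomposition of a weighted bipartite graph~\cite{Fujishige80}, which can be computed by parametric maximum flow~\cite{GGT89}.

Let $A$ be an inclusion-wise maximal set among the nonempty sets of rows that maximize $r=\hat c(A)/\hat c(N(A))$. Every $A'\subseteq A$ satisfies $\hat c(A')\le r\,\hat c(N(A'))$, with equality for $A'=A$. So there is a flow $\varphi$ on the edges between $A$ and $N(A)$ in which each row $e$ sends $\hat c_e$ and each column $f$ receives $r\hat c_f$. The edges with positive flow become plan edges, and we set
\[
s_e=\frac1{1+r^2},\qquad s_f=\frac{r^2}{1+r^2},\qquad
c_{ef}=\frac{c_e}{\hat c_e}\,\varphi_{ef},\qquad c_{fe}=\frac{c_f}{\hat c_f}\cdot\frac{\varphi_{ef}}{r}.
\]
We remove the block $A\cup N(A)$ and repeat. By the choice of $A$, the remaining graph has no isolated vertex, and the next ratio is smaller than $r$.

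Property (P1) is clear. An edge between two blocks joins a column of the earlier block to a row of the later block. Since the ratios decrease, (P2) follows. Now let $\hat c_{xy}=c_{xy}\hat c_x/c_x$. From $r/(1+r^2)\le1/2$ we get $s_x\hat c_{xy}\le\hat c_{yx}/2$ for both directions of every plan edge. Together with $c\le\hat c\le2\beta c$, this gives the first part of (P3). If $x\notin P$, then $y\in P$ because $P$ covers $\pG$, and the same inequality reads $2\beta s_xc_{xy}\le c_{yx}/2$.
\end{proof}

The second phase needs two more numbers for each plan edge. When we intend to buy $x$, we will charge $\lambda_{xy}$ to $x$, and the rest of $c_{xy}+c_{yx}$ to $y$. For all other pairs we put $\lambda_{xy}=0$.

\begin{lemma}\label{lem:lambda}
For each plan edge $xy$ there are $\lambda_{xy},\lambda_{yx}\in[0,\min\{c_{xy},c_{yx}\}]$ such that
\begin{equation}\label{eq:lambda}
s_x\lambda_{xy}+s_y\,(c_{xy}+c_{yx}-\lambda_{yx})\le\beta c_{xy},
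\end{equation}
and such that the same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
Let $a=c_{xy}$ and $b=c_{yx}$, and assume $a\ge b$ by symmetry. Put $\lambda_{xy}=b$ and $\lambda_{yx}=(b-s_xa)^+/s_y$. Then $\lambda_{yx}\le b$, since $b-s_xa\le s_yb$. The left-hand side of~\eqref{eq:lambda} equals $b+s_ya-(b-s_xa)^+$, which is at most $a\le\beta a$. With $x$ and $y$ exchanged, it equals $(b-s_xa)^++s_xa=\max\{b,s_xa\}$. This is at most $\beta b$ by (P3) and $\beta\ge1$.
\end{proof}

\subsection{Handling regular query sets}

Algorithm~\ref{alg:one} is the first phase. In each round it draws a side $\sigma$ and a level $\tau\in[0,1]$, independently and uniformly. These define two sets of vertices of $H$:
\[
S=\{x\text{ on side }\sigma: s_x>\tau\},\qquad
T=\{y\text{ on the other side}: 1-s_y>\tau\}.
\]
By (P2), all neighbors in $H$ of a vertex of $T$ lie in $S$. Moreover, a plan edge either joins $S$ to $T$ or has no end in $S\cup T$. For every vertex $z$ and every plan edge $xy$,
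\begin{equation}\label{eq:prob}
\Pr[z\in S\cup T]=\tfrac12,\qquad \Pr[x\in S]=\Pr[x\in S\text{ and }y\in T]=\tfrac12 s_x .
\end{equation}
If $S$ is empty, then so is $T$. The algorithm conditions its draw on $S\neq\emptyset$. This does not change the sign of the expectation of any quantity that vanishes when $S=\emptyset$, so we may use~\eqref{eq:prob} for such quantities.

\begin{algorithm}[t]
\KwIn{An instance in normal form, predictions $\w$, and $\beta=\gamma-1\ge1$}
compute $\pG$ and $P$, and let $Q\leftarrow\emptyset$\;
\While{$H=H_Q$ is not empty}{
 compute a plan for $H$ and the numbers of Lemma~\ref{lem:lambda}\;
 draw $\sigma$ and $\tau$, conditioned on $S\ne\emptyset$\;
 \ForEach{$x\in S$, in the order $\prec$}{
  buy $x$\;
  \lIf{$Q$ is not regular}{run Algorithm~\ref{alg:two} with $S_0=\{x'\in S:x'\preceq x\}$ and stop}
 }
}
\caption{Phase 1: following the prediction}\label{alg:one}
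\end{algorithm}

If a round ends without calling Algorithm~\ref{alg:two}, we put $S_0=S$. In that case no vertex of $S\cup T$ appears in the next graph $H_Q$. If this graph is empty, then $Q$ is feasible by~\eqref{eq:inside} and Theorem~\ref{thm:graph}(a).

\begin{lemma}\label{lem:true}
Every plan edge $xy$ with $x\in S_0$ is an edge of $\Gamma(w)$.
\end{lemma}

\begin{proof}
We have $y\in T$, so every $\pG$-neighbor of $y$ either was queried before the round or lies in $S$. When the turn of $x$ begins, the pair $xy$ is therefore exposed, and $Q$ is regular. Now apply Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Handling irregular query sets}

Algorithm~\ref{alg:two} is the second phase. It keeps the plan and the side $\sigma$ of the interrupted round. Line~\ref{line:T} deals with the plan edges that were used before the error. Line~\ref{line:S} deals with those that were not reached but turn out to be true edges. Both probabilities lie in $[0,1]$ by (P1) and Lemma~\ref{lem:lambda}.

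\begin{algorithm}[t]
\KwIn{The plan, the side $\sigma$ and the sets $S_0$, $S$, $T$ of the interrupted round}
\lForEach{$y\in T$}{buy $y$ with probability $p_y=\frac1{c_y}\sum_{x\in S_0}\lambda_{xy}$\label{line:T}}
$r_z\leftarrow c_z$ for all $z\in E$\;
\ForEach{element $x$ on side $\sigma$, in the order $\prec$}{
 $N\leftarrow$ the neighbors of $x$ in $\Gamma(w^Q)$\label{line:N}\;
 \lIf{$x\in S\setminus S_0$}{buy $x$ with probability $p_x=\frac1{c_x}\sum_{y\in N}(c_{xy}-\lambda_{xy})$\label{line:S}}
 \While{$x\notin Q$ and there is some $y\in N\setminus Q$\label{line:while}}{
  subtract $\min\{r_x,r_y\}$ from both $r_x$ and $r_y$\label{line:step}\;
  buy an element $z\in\{x,y\}$ with $r_z=0$\label{line:buy}\;
 }
}
\caption{Phase 2: recovery}\label{alg:two}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The set $N$ in Line~\ref{line:N} is the neighborhood of $x$ in $\Gamma(w)$. Algorithm~\ref{alg:two} ends with a feasible set.
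\end{lemma}

\begin{proof}
By induction, when the turn of $x$ begins, $Q$ is closed and covers all edges of $\Gamma(w)$ at the elements that precede $x$. Theorem~\ref{thm:graph}(c) gives the claim about $N$, even for pairs with queried elements. The loop in Line~\ref{line:while} then covers the edges at $x$. At the end $Q$ is a closed vertex cover.
\end{proof}

In particular, once $w$, the plan, $\sigma$ and $\tau$ are fixed, the set $S_0$ and all probabilities $p_z$ are fixed as well.

\subsection{Analysis}

Fix $w$ and a feasible set $F$. Write $[z]=1$ if $z\in F$, and $[z]=0$ otherwise. Consider a round, and let $V$ be the vertex set of its graph $H$. For a plan edge with $x\in S$ and $y\in T$, define its \emph{charge}
\[
\Phi_{xy}=\begin{cases}
\lambda_{xy}\,[x]+(c_{xy}+c_{yx}-\lambda_{xy})\,[y]&\text{if }xy\in\Gamma(w),\\
c_{xy}\,[x]+c_{yx}\,[y]&\text{otherwise.}
\end{cases}
\]
Let $\Phi$ be the sum of the charges of all plan edges between $S$ and $T$. Note that the charges do not depend on $S_0$.

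\begin{lemma}\label{lem:round}
Fix $\sigma$ and $\tau$. If the round is not interrupted, its waste is at most $\Phi$. Otherwise, the expected waste of the round and the recovery together is at most $\Phi+c\bigl(F\cap V\setminus(S\cup T)\bigr)$.
\end{lemma}

\begin{proof}
Since $F$ covers $\Gamma(w)$, every edge $xy\in\Gamma(w)$ satisfies
\begin{equation}\label{eq:cover}
1-[x]\le[y]\qquad\text{and}\qquad 1-[y]\le[x].
\end{equation}
If the round is not interrupted, its waste is at most the sum of $(1-[x])c_{xy}$ over the plan edges with $x\in S$. By Lemma~\ref{lem:true}, \eqref{eq:cover} and $\lambda_{xy}\le c_{yx}$, each term is at most $\Phi_{xy}$.

Now suppose that the round is interrupted. Let $W$ be the set of elements that take part in Line~\ref{line:step}. We have $W\subseteq V$ by~\eqref{eq:inside}, applied at the start of the round. The cost of an element bought in Line~\ref{line:buy} equals the total amount subtracted from it. Whenever an amount is subtracted from an element outside $F$, the same amount is subtracted from an element of $F$. So the waste of Line~\ref{line:buy} is at most $c(F\cap W)$.

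No element of $S_0$ lies in $W$. An element $z\in T\cup(S\setminus S_0)$ lies in $W$ with probability at most $1-p_z$, because its coin is tossed before it can take part in Line~\ref{line:step}. For $z\in S\setminus S_0$, this holds because an element on side $\sigma$ takes part only during its own turn. The expected waste is therefore at most
\[
\sum_{x\in S_0}(1-[x])\,c_x+\sum_{z\in T\cup(S\setminus S_0)}\Bigl((1-[z])\,p_zc_z+[z]\,(1-p_z)c_z\Bigr)+c\bigl(F\cap V\setminus(S\cup T)\bigr).
\]
We split the two sums along the plan edges between $S$ and $T$, using (P1) and the definitions of the $p_z$. A plan edge with $x\in S$ and $y\in T$ receives the following amount.
\begin{itemize}
\item If $x\in S_0$, it receives $(1-[x])c_{xy}+(1-[y])\lambda_{xy}+[y](c_{yx}-\lambda_{xy})$. Here $xy\in\Gamma(w)$ by Lemma~\ref{lem:true}.
\item If $x\notin S_0$ and $xy\in\Gamma(w)$, it receives $(1-[x])(c_{xy}-\lambda_{xy})+[x]\lambda_{xy}+[y]c_{yx}$.
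\item If $x\notin S_0$ and $xy\notin\Gamma(w)$, it receives $[x]c_{xy}+[y]c_{yx}$.
\end{itemize}
By~\eqref{eq:cover}, the first two amounts are at most $\Phi_{xy}$. The third equals $\Phi_{xy}$.
\end{proof}

\begin{lemma}\label{lem:robust}
The expected waste from the start of a round until termination is at most $\beta\,c(F\cap V)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If the round is not interrupted, the vertex set of the next round, if there is one, lies in $V\setminus(S\cup T)$. By Lemma~\ref{lem:round}, the induction hypothesis and $\beta\ge1$, the expected waste given $\sigma$ and $\tau$ is in both cases at most
\[
\Phi+\beta\,c\bigl(F\cap V\setminus(S\cup T)\bigr)=\beta\,c(F\cap V)+X,
\]
where, by (P1),
\[
X=\sum_{\substack{\text{plan edges }xy\\ x\in S,\ y\in T}}\bigl(\Phi_{xy}-\beta c_{xy}[x]-\beta c_{yx}[y]\bigr).
\]
Since $X=0$ when $S=\emptyset$, it suffices to show $\EX[X]\le0$ under the unconditioned draw. A plan edge outside $\Gamma(w)$ never contributes a positive term. A plan edge $xy\in\Gamma(w)$ appears with $x\in S$ with probability $s_x/2$, and with $y\in S$ with probability $s_y/2$. As $s_x+s_y=1$, the coefficient of $[x]$ in its expected contribution is
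\[
\tfrac12\Bigl(s_x\lambda_{xy}+s_y(c_{xy}+c_{yx}-\lambda_{yx})-\beta c_{xy}\Bigr).
\]
This is at most zero by~\eqref{eq:lambda}, and the same holds for the coefficient of $[y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
As $\Gamma(w)=\pG$, Lemma~\ref{lem:regular} shows that no round is interrupted. In each round, \eqref{eq:prob}, (P1) and (P3) give, for the unconditioned draw,
\[
\EX[c(S\setminus P)]=\frac12\sum_{x\in V\setminus P}\sum_y s_xc_{xy}\le\frac{c(P\cap V)}{8\beta}=\frac1{4\beta}\,\EX\bigl[c(P\cap(S\cup T))\bigr].
\]
The inequality between the outer terms also holds conditioned on $S\ne\emptyset$. The sets $S\cup T$ of different rounds are disjoint. Hence the bought elements outside $P$ have expected cost at most $c(P)/(4\beta)$. All other queried elements lie in $P$ or in $\Man(w)$, and $\Man(\w)\subseteq P$. Thus
\[
\EX[c(\ALG)]\le\Bigl(1+\frac1{4\beta}\Bigr)c(P)+c\bigl(\Man(w)\setminus\Man(\w)\bigr).
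\]
Let $F$ be optimal for $w$. By Theorem~\ref{thm:graph}(a), the set $F\cup\Man(\w)$ is feasible for $\w$. So $c(P)\le\opt(w)+c(\Man(\w)\setminus\Man(w))$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:normal} and run Algorithm~\ref{alg:one}. The preprocessing adds the same cost to the algorithm and to the optimum. For an optimal $F$, Lemma~\ref{lem:robust} gives $\EX[c(\ALG)]\le(1+\beta)c(F)=\gamma\cdot\opt(w)$. Consistency is the case $w=\w$ of Theorem~\ref{thm:error}.

Every round queries a new element, so there are at most $|E|$ rounds. A witness graph is computed by at most $|E|^2$ runs of the greedy algorithm. In total, the algorithm needs polynomially many arithmetic operations and oracle calls.
\end{proof}

\section*{Final remarks}

We have determined the best consistency of a randomized algorithm at every robustness $\gamma\ge2$. It equals the bound imposed by just two parallel edges, so in this range the interaction between the cycles of a graph costs nothing.

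Our recovery uses $\gamma\ge2$ in an essential way. For smaller $\gamma$, one can toss a coin between our algorithm and that of~\cite{MMS17}. A fair coin gives consistency below $1.48$ and robustness below $1.86$, but we do not claim that this is optimal. The curve $1+\frac1{4(\gamma-1)}$ passes through the point $(\frac32,\frac32)$, so attaining it for all $\gamma\ge3/2$ would also settle the randomized ratio without predictions. It also remains open to find the exact tradeoff for unit costs, and to extend Theorem~\ref{thm:error} to errors that change the witness graph.

\appendix

\section{Appendix for the lower bounds (Section~\ref{sec:defs})}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Both instances consist of parallel edges. They can be made simple by subdividing with trivial edges of weight zero.

(a) Take two edges $a,b$ with $I_a=(0,2)$, $I_b=(1,3)$, $c_a=t$ and $c_b=1$. Let $\w=(\frac12,\frac32)$ and $w'=(\frac32,\frac52)$. For $\w$, the edge $a$ is mandatory and $\{a\}$ is feasible. For $w'$, the same holds for $b$. Let $q$ be the probability that the algorithm queries $b$ first. Its expected cost is at least $t+q$ on $\w$, and at least $1+(1-q)t$ on $w'$.

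For $t=2(\gamma-1)$, robustness forces $q\ge1/2$, so the consistency is at least $1+\frac1{4(\gamma-1)}$. For a deterministic algorithm and $t>\gamma-1$, robustness forces $q=1$, so the consistency is at least $1+1/t$. Now let $t$ tend to $\gamma-1$.

(b) We use the instance behind the deterministic bound in~\cite{ELMS20}. Let $k=2\gamma-1$. Take an edge $0$ with $I_0=(0,2)$ and $\w_0=\frac32$, and edges $1,\dots,k$ with $I_i=(1,3)$ and $\w_i=\frac52$. For $\w$, the edges $1,\dots,k$ are mandatory and form a feasible set. Let $w'$ differ from $\w$ only in $w'_0=\frac12$. Then $\opt(w')=1$.

Let $q$ be the probability that edge $0$ is queried before all other edges have been queried. This probability is the same for both realizations. The expected cost is at least $k+q$ on $\w$, and at least $q+(1-q)k$ on $w'$. Robustness forces $q\ge\frac{k-\gamma}{k-1}=\frac12$. So the consistency is at least $1+\frac1{2k}=1+\frac1{4\gamma-2}$.
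\end{proof}

\section{Appendix for the witness graph (Section~\ref{sec:graph})}

\subsection{Preliminaries}

For a query set $Q$, put $L^Q_y=U^Q_y=w_y$ if $y\in Q$, and $L^Q_y=L_y$, $U^Q_y=U_y$ otherwise. We call a non-trivial element $x\notin Q$
\begin{align*}
\text{\emph{excluded}}&\quad\text{if } x\in\spn\{y\ne x: U^Q_y\le L_x\},\\
\text{\emph{included}}&\quad\text{if } x\notin\spn\{y\ne x: L^Q_y< U_x\}.
\end{align*}

\begin{lemma}\label{lem:feasible}
A set $Q$ is feasible if and only if every non-trivial element outside $Q$ is excluded or included.
\end{lemma}

\begin{proof}
Let $D$ be a basis that is minimum in all realizations that agree with $w$ on $Q$, and let $x\notin Q$ be non-trivial. If $x\notin D$, then every $y\in C(D,x)-x$ has $U^Q_y\le L_x$, since otherwise $y$ could be heavier than $x$. So $x$ is excluded. If $x\in D$, then likewise every $y\ne x$ outside $\spn(D-x)$ has $L^Q_y\ge U_x$. So $x$ is included.

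Conversely, consider any realization that agrees with $w$ on $Q$. An excluded element is spanned by strictly lighter ones, so it lies in no minimum basis. An included element is not spanned by the other elements of at most its weight, so it lies in every minimum basis. After deleting the former and contracting the latter, only known weights remain. Hence the minimum bases are the same in all these realizations.
\end{proof}

\paragraph{Duality}
Replace $M$ by its dual $M^*$, negate all weights and intervals, and reverse the tie-breaking order of the greedy algorithm. This complements every greedy basis and preserves feasibility. For $x\notin X$, we have $x\in\spn_M(X)$ if and only if $x\notin\spn_{M^*}((E\setminus X)-x)$. So the operation exchanges excluded with included elements, rows with columns, and forced rows with forced columns. It preserves~\eqref{eq:normal}, the orders $\prec$, and the witness graphs. It therefore suffices to prove one statement of each dual pair.

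\begin{proof}[Proof of Lemma~\ref{lem:normal}]
We follow~\cite{MMS17}. Let $\varepsilon>0$ be less than half the smallest gap between distinct interval limits. Let $B_L$ and $B_U$ be the greedy bases when each non-trivial element $x$ has weight $L_x+\varepsilon$ and $U_x-\varepsilon$, respectively. Trivial elements keep their weights.

Suppose that $x\in B_L\setminus B_U$ is non-trivial. Every $y$ with $w_y\le L_x$ is scanned before $x$ in the first run, so $x$ is never excluded. Every $y$ scanned before $x$ in the second run has $w_y<U_x$, so $x$ is never included. By Lemma~\ref{lem:feasible}, $x$ is mandatory. We query it, treat it as trivial, and repeat.

A trivial element of $B_L$ also lies in $B_U$, because its set of predecessors can only shrink from the first run to the second. So the process ends with $B_L=B_U=:B$, and this basis satisfies~\eqref{eq:normal}.

Now let $f\notin B$ be trivial. By~\eqref{eq:normal}, $f$ is spanned by the elements $e\in C(B,f)-f$, and they all have $U_e\le w_f$. Consider a non-trivial $x\notin Q$ and one of the two sets in the definition of excluded and included. If this set contains $f$, then it contains all these elements $e$. So deleting $f$ changes neither condition. By duality, the same holds for contracting a trivial element of $B$. Both operations preserve~\eqref{eq:normal}.
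\end{proof}

In normal form, a column $f$ is spanned by the rows $e\in C(B,f)$, and these satisfy $w_e<U_e\le U_f$. So a column is never included. Dually, a row is never excluded. Hence \emph{$Q$ is feasible if and only if every unqueried column is excluded and every unqueried row is included}. We also use repeatedly that a column $y$ with $w_y\le L_f$ has $L_y<L_f$ and thus precedes $f$.

\begin{proof}[Proof of Lemma~\ref{lem:forced}]
Let $f$ be the first forced column, and suppose that some feasible set omits it. Then $f$ is spanned by the elements $y$ with $w_y\le L_f$. Such a $y$ lies in $Y_f$ or is an unqueried column with $L_y<L_f$. In the latter case it is not forced, so $y\in\spn(Y_y)\subseteq\spn(Y_f)$. Hence $f\in\spn(Y_f)$, a contradiction. The claim for rows is dual.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

Let $Q$ be closed. Write $A_{ef}=B_{ef}(w^Q)$ and $C_{ef}=C(A_{ef},f)$. Here we also allow $e=\infty$, a symbol that comes after all rows. The basis $A_{ef}$ contains all unqueried rows and no unqueried column.

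\begin{lemma}\label{lem:local}
Let $Q$ be closed and let $f$ be a column. Let $e$ be a row, or also $\infty$ in (iii) and (iv).
\begin{enumerate}
\item[(i)] A queried element lies in $A_{ef}$ if and only if it lies in $B_{ef}(w)$.
\item[(ii)] If $C_{ef}$ contains no unqueried row before $e$, then $C_{ef}=C(B_{ef}(w),f)$.
\item[(iii)] An unqueried row $g\preceq e$ lies in $C_{ef}$ if and only if it lies in $C_{gf}$.
\item[(iv)] If $g$ is the first unqueried row in $C_{ef}$, and $g\prec e$ and $U_g>L_f$, then $gf\in\Gamma(w)$.
\item[(v)] If $f\notin Q$, then $C_{\infty f}-f\subseteq Y_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\in Q\cap A_{ef}$. If $y$ is a row $\succeq e$, it lies in both bases. Otherwise it has weight $w_y$ under both $(w^Q)^{ef}$ and $w^{ef}$. Let $X$ be the set of elements scanned before $y$ under $(w^Q)^{ef}$, so that $y\notin\spn(X)$. An element outside $X$ that is scanned before $y$ under $w^{ef}$ is an unqueried column $f'\prec f$ with $w_{f'}\le w_y$. It is not forced, so it is spanned by $Y_{f'}$. Under $(w^Q)^{ef}$, all elements of $Y_{f'}$ have weight at most $L_{f'}<w_y$, so $Y_{f'}\subseteq X$. Thus the predecessors of $y$ under $w^{ef}$ lie in $\spn(X)$, and $y\in B_{ef}(w)$. The dual statement says that $y\in Q\setminus A_{ef}$ implies $y\notin B_{ef}(w)$.

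(ii) Every element of $C_{ef}-f$ is a queried element of $A_{ef}$ or a row $\succeq e$. By (i), it lies in $B_{ef}(w)$.

(iii) Let $Z$ be the set of elements other than $g$ whose weight under $(w^Q)^{ef}$ is less than $U_g$. It contains all rows after $g$. Hence $Z$, and the weights of the elements outside $Z+g$, are the same for all $e\succeq g$. We have $Z\subseteq Z_g$, and $g$ is not forced, so $g\notin\spn(Z)$. The greedy algorithm scans $Z+g$ first, and it picks $g$ and a basis of $Z$. Its later choices depend only on $\spn(Z+g)$. So $\spn(A_{ef}-g)$ is the same for all $e\succeq g$. Finally, $g\in C_{ef}$ means that $f$ is not in this span.

(iv) By (iii), applied to $g$ and to the unqueried rows before it, $C_{gf}$ contains $g$ and no earlier unqueried row. By (ii), $g\in C(B_{gf}(w),f)$.

(v) The set $Y_f$ consists of the elements of weight at most $L_f$ under $(w^Q)^{\infty f}$. So $A_{\infty f}$ contains a basis of $Y_f$. This basis spans $f$, because $f$ is not forced.
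\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(a) A feasible set contains $\Man(w)$. Every set that contains $\Man(w)$ is closed, by Lemma~\ref{lem:forced}. It remains to show that feasible sets are vertex covers, and that closed vertex covers are feasible.

Let $F$ be feasible, and let $e,f\notin F$ be a row and a column with $L_f<U_e$. Let $Z$ be the set of elements other than $e$ whose weight under $w^{ef}$ is less than $U_e$. Every $y\in Z$ has $w_y<U_e$. Since $e$ is included, $e\notin\spn(Z)$. The greedy algorithm thus picks $e$ and a basis of $Z$, so $Z\subseteq\spn(B_{ef}(w)-e)$. Since $f$ is excluded, it is spanned by elements $y\ne e$ with $w_y\le L_f$, and these lie in $Z$. Hence $f\in\spn(B_{ef}(w)-e)$, and $ef$ is not an edge.

Conversely, let $Q$ be a closed vertex cover and let $f\notin Q$ be a column. By (v), the queried elements of $C_{\infty f}$ have weight at most $L_f$, and the unqueried elements other than $f$ are rows. By (iv), the first of these rows has upper limit at most $L_f$, since otherwise there would be an uncovered edge. The same then holds for the later ones. So $f$ is excluded. Dually, every unqueried row is included.

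(b) By duality, assume that $x=e$ is a row and $y=f$ is a column. We may assume $L_f<U_e$, since otherwise the pair is an edge in neither graph. Suppose that $C_{ef}$ contains an unqueried row before $e$, and let $g$ be the first one. Then $U_g\ge U_e>L_f$, so $gf\in\Gamma(w)$ by (iv). This contradicts the hypothesis. Hence (ii) applies.

(c) Let the pair consist of the row $e$ and the column $f$. Let $f'\prec f$ be an unqueried column. By (iv) and the hypothesis, the first unqueried row $g$ of $C_{\infty f'}$, if any, satisfies $g\succeq e$ or $U_g\le L_{f'}$. The same then holds for the later ones. Together with (v), this shows that all elements of $C_{\infty f'}-f'$ are strictly lighter than $f'$ under $w^{ef}$. So $f'\notin B_{ef}(w)$. Thus $B_{ef}(w)$ contains no unqueried column, and (i) gives $B_{ef}(w)\subseteq A_{ef}$. Both sets are bases, so they are equal.
\end{proof}

\end{document}
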